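\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Hc}{\mathscr{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ddc}{dd^c}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}}

\title{Pencils of linear maps, positive closed currents and equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dinh and Sibony: under a generic
endomorphism of $\P^k$, the normalized pull-backs of all positive closed
$(p,p)$-currents of mass 1 converge uniformly to the Green current. A pencil
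of linear maps reduces the problem to an integral on the Riemann sphere, which
is estimated by B\'ezout's theorem and an integration by parts. Neither
super-potentials nor Green kernels are needed. The method also proves their
rigidity theorem for regular polynomial automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\P^k$ of algebraic degree $d\geq2$.
A basic problem in complex dynamics is to describe how the preimages
$f^{-n}(H)$ of a subvariety $H$ are distributed. For hypersurfaces one can work
with plurisubharmonic functions, see \cite{Sibony,DS08}. In arbitrary
codimension, Russakovskii-Shiffman \cite{RS} treated linear subspaces outside a
pluripolar subset of the Grassmannian. Dinh-Sibony \cite{DS09} reached all
subvarieties, and all positive closed currents, for generic $f$. This is a main
application of their theory of super-potentials.

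The purpose of this article is to prove their theorem directly. Let $\omega$ be
the Fubini-Study form, with $\int\omega^k=1$. For $1\leq p\leq k$, let $\Cc_p$
be the set of positive closed $(p,p)$-currents $S$ of mass
$\langle S,\omega^{k-p}\rangle=1$. The operator $d^{-p}f^*$ extends
continuously from smooth forms to $\Cc_p$, and this is how pull-backs are
defined \cite{Meo,DS07}. The {\it Green current} $T^p$ is the limit of
$d^{-pn}(f^n)^*(\omega^p)$, see \cite{Sibony}. It satisfies $f^*(T^p)=d^pT^p$.

The argument is modelled on the case of dimension 1. If $F=f^n$ and $\Phi$ is a
function on $\P^1$ with $-\omega\leq\ddc\Phi\leq\omega$, then
$$|\langle F^*(\delta_0)-F^*(\delta_\infty),\Phi\rangle|
=\Big|\int\log|F|\,\ddc\Phi\Big|\leq\int_{\P^1}\big|\log|t|\big|\,d\nu(t),$$
where $\nu:=F_*(\omega)$. The two fibers have mass $d^n$, whereas $\nu$ has
mass 1. So it suffices to check that $\nu$ is not too concentrated near $0$
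and $\infty$.

In Paragraph \ref{s_pencil}, we obtain the same inequality in every dimension
and bidegree, {\it still with a measure $\nu$ on $\P^1$}. The variable $t$ is
now the parameter of the pencil of matrices $I+tA$, where $A$ is unitary, and
the two Dirac masses are replaced by $S$ and $A^*(S)$. The mass of $\nu$ is at
most $pd^{(p-1)n}$, against $d^{pn}$ for $F^*(S)$, and one integration by parts
controls $\nu$ near $0$ and $\infty$. Since the average of $A^*(S)$ over $A$ is
$\omega^p$, this compares $F^*(S)$ with $F^*(\omega^p)$. In Paragraph
\ref{s_dyn}, we deduce the following result, which is
\cite[Theorems 1.0.2 and 5.4.4]{DS09}. Here $\Hc_d(\P^k)$ is the set of
holomorphic endomorphisms of algebraic degree $d$. It is a Zariski open subset
of a projective space.

\begin{theorem}[Dinh-Sibony] \label{th_main}
For all $f$ in some dense Zariski open subset $\Hc_d^*(\P^k)$ of
$\Hc_d(\P^k)$ and all $1\leq p\leq k$, we have
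$d^{-pn}(f^n)^*(S)\rightarrow T^p$ for every $S\in\Cc_p$. The convergence is
uniform in $S$ and exponentially fast. In particular, $T^p$ is the only fixed
point of $d^{-p}f^*$ in $\Cc_p$.
\end{theorem}

Let $\delta(g)$ denote the largest local multiplicity of a finite map $g$. Our
proof works as soon as $\delta(f^N)<d^N$ for some $N$. The condition in
\cite{DS09} is $(20k^2\delta(f^N))^{8k}<d^N$. The proof given there needs a
negative Green kernel for the diagonal, estimates of Green quasi-potentials
near the critical values, an exponential estimate for super-potentials, and a
new regularization at each step of the iteration. Ahn \cite{Ahn16,Ahn24}
extended that method to arbitrary endomorphisms, for currents which are smooth
near an exceptional set. Luo-Vergamini \cite{LV} recently proved an analogous
theorem for correspondences of small multiplicity on compact K\"ahler
manifolds. They combine a Skoda-type inequality for super-potentials
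\cite{DS10b} with H\"older estimates for super-potentials, among them the
domination principle of \cite{DNV}. None of these tools is used below. On the
other hand, our argument relies on the homogeneity of $\P^k$.

The same pencil gives the other main application in \cite{DS09}, Theorems 1.0.3
and 5.5.4 there. The definitions are recalled in Paragraph \ref{s_aut}.

\begin{theorem}[Dinh-Sibony] \label{th_aut}
Consider a regular polynomial automorphism $f$ of $\C^k$ whose indeterminacy
set has dimension $k-p-1$, and the set $\K_+$ of points with bounded forward
orbit. Then every current in $\Cc_p$ supported by $\overline\K_+$ is equal to
the Green current $T_+^p$ of $f$.
\end{theorem}

\begin{remark}\rm
Several ideas are borrowed. From \cite{DS09} we take the inequality
$F_*(\omega^q)\leq(F_*\omega)^q$, the link between multiplicities and H\"older
potentials, the use of Ueda's symmetric products, and the reduction of Theorem
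\ref{th_aut} to a uniform convergence. Our pencil is a relative of the
structural discs of \cite{DS06,DS09}. Formula (\ref{eq_lp}) is the usual Green
current of a rational equivalence, see \cite{GS}, and \cite{BGS} for the use of
a group action. The gain of $d^{(p-1)n}$ against $d^{pn}$ is already the
mechanism in \cite{RS}, and bounds of the shape $\alpha^{-1}\log M$ appear in
\cite{DS10a,DS10b}. What we add is the reduction to a single measure on $\P^1$
and its direct estimate, Proposition \ref{prop_ends}, in which no H\"older
exponent is lost. The general calculus of \cite{DS09}, and its construction of
Green currents for meromorphic maps, are not discussed here.
\end{remark}

\noindent
{\bf Other notation.} We put $q:=k-p+1$ and
$\ddc:=\frac{i}{\pi}\partial\overline\partial$, so that
$\omega=\ddc\log\|z\|$. Positivity means strong positivity, and $\Delta$ is the
unit disc. A smooth real $(k-p,k-p)$-form $\Phi$ is {\it normalized} if
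$-\omega^q\leq\ddc\Phi\leq\omega^q$. This holds when $\|\Phi\|_{\Cc^2}$ is
small enough. The distance on $\P^k$ is scaled to have diameter 1, so the
H\"older semi-norm $[u]_\alpha:=\sup|u(x)-u(y)|/\dist(x,y)^\alpha$ is
non-decreasing in $\alpha$. Products of positive closed $(1,1)$-currents with
continuous local potentials are taken in the sense of Bedford-Taylor. They are
positive, closed, commutative, and continuous under uniform convergence of the
potentials \cite[Chapter III]{Demailly}.

Let $dA$ be the Haar probability measure of ${\rm U}(k+1)$. For $S\in\Cc_p$ and
a smooth probability density $\rho$ on this group, put
$S^\rho:=\int A^*(S)\rho(A)dA$. The action on $\P^k$ is transitive, so $S^\rho$
is a smooth form in $\Cc_p$, and each of its $\Cc^l$-norms is bounded
independently of $S$. It tends to $S$ when $\supp(\rho)$ shrinks to the
identity matrix $I$. The only invariant form in $\Cc_p$ is $\omega^p$, hence
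\begin{equation} \label{eq_average}
\int A^*(S)\,dA=\omega^p.
\end{equation}


\section{Deformation of currents along a pencil} \label{s_pencil}

This paragraph involves no dynamics. We fix a dominant meromorphic self-map $F$
of $\P^k$ of algebraic degree $D$, a {\it smooth} form $S\in\Cc_p$ and a
unitary matrix $A$.

\subsection{The measure associated with a pencil}

Let $\tau_t$ be the projective map given by the matrix $I+tA$, with
$\tau_\infty:=A$. It is an automorphism of $\P^k$ when $|t|\neq1$. In
$\P^1\times\P^k\times\P^k$, with coordinates $(t,z,w)$, let $\Gamma$ be the
closure of the graph
$$w=\tau_t(F(z)).$$
This is an irreducible algebraic set of dimension $k+1=p+q$. Define a positive
measure $\nu=\nu_{S,A}$ on $\P^1$ by
$$\int\chi\,d\nu:=\int_\Gamma\chi(t)\,S(w)\wedge\omega(z)^q.$$
The two ends of the pencil play the same role. Indeed, $I+t^{-1}A$ is
proportional to $A(I+tA^{-1})$, so
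\begin{equation} \label{eq_sym}
\nu_{S,A}\{|t|>1/r\}=\nu_{A^*(S),A^{-1}}\{|t|<r\}.
\end{equation}

Define $\sigma:\Delta\times\P^k\rightarrow\P^k$ by
$\sigma(t,w):=\tau_t^{-1}(w)$. Over $\Delta$, outside a proper analytic subset,
$\Gamma$ is locally the union of the sheets $z=g_j(\sigma(t,w))$, where the
$g_j$ are the local inverse branches of $F$. Proper analytic subsets of
$\Gamma$ do not contribute to the integral defining $\nu$. So for $\chi$
supported in $\Delta$,
\begin{equation} \label{eq_sheets}
\int\chi\,d\nu=\int\chi(t)\,S(w)\wedge\sigma^*\Big(\sum_jg_j^*(\omega)^q\Big),
\end{equation}
where we integrate outside a proper analytic subset of $\Delta\times\P^k$.

\begin{lemma} \label{lemma_mass}
The mass of $\nu$ is at most $pD^{p-1}$.
\end{lemma}
\proof
Since $S$ is cohomologous to $\omega^p$, the mass is
$\int_\Gamma\omega(w)^p\wedge\omega(z)^q$. This is the number of points of
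$\Gamma\cap(\P^1\times P\times Q)$, for generic linear subspaces $P$ of
dimension $p-1$ and $Q$ of codimension $p$. By genericity, these points lie
over the set where the homogeneous components of $\tau_t(F(z))$ do not all
vanish. They therefore correspond to isolated solutions in $\P^1\times P$ of
$p$ equations of degree 1 in $t$ and degree $D$ in $z$. By B\'ezout's theorem
on $\P^1\times\P^{p-1}$, there are at most $pD^{p-1}$ of them.
\endproof

\begin{proposition} \label{prop_pencil}
Let $M\geq1$ and $0<\alpha,r_0\leq1$ be such that
\begin{equation} \label{eq_ends}
\nu\{|t|<r\}+\nu\{|t|>1/r\}\leq Mr^\alpha\quad\mbox{for }0<r\leq r_0.
\end{equation}
If $\Phi$ is a normalized form and $F$ is holomorphic near its support, then
$$|\langle F^*(S)-F^*(A^*S),\Phi\rangle|\leq
pD^{p-1}\alpha^{-1}\big(1+\log(M/r_0)\big).$$
\end{proposition}
\proof
Restrict $z$ to the open set where $F$ is holomorphic. Near $t=0$ and
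$t=\infty$, the set $\Gamma$ is then a manifold with coordinates $(t,z)$, and
its fibers $\Gamma_0$ and $\Gamma_\infty$ are the graphs of $F$ and
$A\circ F$. Elsewhere, $\log|t|$ is pluriharmonic and $[\Gamma]$ is closed. So
the Lelong-Poincar\'e formula reads
$\ddc(\log|t|\,[\Gamma])=[\Gamma_0]-[\Gamma_\infty]$. Testing it on
$S(w)\wedge\Phi(z)$ gives
\begin{equation} \label{eq_lp}
\langle F^*(S)-F^*(A^*S),\Phi\rangle
=\int_\Gamma\log|t|\,S(w)\wedge\ddc\Phi(z).
\end{equation}
As $S$ is positive and $\Phi$ is normalized, the modulus of this integral is at
most
$$\int\big|\log|t|\big|\,d\nu
=\int_0^\infty\nu\big\{\big|\log|t|\big|>s\big\}\,ds.$$
Cut the last integral at $s_0:=\alpha^{-1}\log(M/r_0)$. By Lemma
\ref{lemma_mass}, the part $s\leq s_0$ is at most $pD^{p-1}s_0$. Since
$e^{-s_0}\leq r_0$, the other part is at most
$\int_{s_0}^\infty Me^{-\alpha s}ds\leq\alpha^{-1}$.
\endproof

\subsection{Mass near the ends of the pencil}

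We now verify (\ref{eq_ends}) for holomorphic maps. The proof is an integration
by parts of Chern-Levine-Nirenberg type, in which the main term vanishes
because $p+q>k$.

\begin{proposition} \label{prop_ends}
Assume that $F$ is holomorphic and that $F_*(\omega)=m\omega+\ddc u$, where
$m=D^{k-1}$ and $u$ is $\alpha$-H\"older continuous, $0<\alpha\leq1$. Then
(\ref{eq_ends}) holds with $r_0=1/4$ and $M=c\,m^k(1+[u]_\alpha)$, where
$c\geq1$ depends only on $k$.
\end{proposition}
\proof
The implicit constants in this proof depend only on $k$. By (\ref{eq_sym}), it
suffices to bound $\nu\{|t|<r\}$. Let $\Omega_0$ and $\Omega_1$ be the
pull-backs of $F_*(\omega)$ to $\Delta\times\P^k$ by $(t,w)\mapsto w$ and by
$\sigma$ respectively. They are positive and closed, with continuous local
potentials. We have $\Omega_1-\Omega_0=\ddc v$, where
$$v(t,w):=m\log\frac{\|(I+tA)^{-1}w\|}{\|w\|}+u(\sigma(t,w))-u(w).$$
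For $|t|\leq1/2$, the logarithm and $\dist(\sigma(t,w),w)$ are both $O(|t|)$.
Hence
\begin{equation} \label{eq_v}
|v(t,w)|\lesssim(m+[u]_\alpha)|t|^\alpha\quad\mbox{for }|t|\leq1/2.
\end{equation}

The current $S(w)\wedge\Omega_0^q$ is zero. Indeed, once the local potentials
of $F_*(\omega)$ are regularized, it becomes a form of bidegree $(k+1,k+1)$ in
the variable $w$ alone. Therefore
$$S(w)\wedge\Omega_1^q=\ddc v\wedge\Theta,\qquad\mbox{where}\quad
\Theta:=S(w)\wedge\sum_{l=0}^{q-1}\Omega_1^l\wedge\Omega_0^{q-1-l}.$$
The current $\Theta$ is positive and closed. Each $\Omega_i$ differs from
$m\omega(w)$ by the $\ddc$ of a continuous function. So if $\beta$ is a smooth
$(1,1)$-form with compact support in $\Delta$, which is automatically closed,
Stokes' formula gives
\begin{equation} \label{eq_theta}
\int\beta(t)\wedge\Theta
=qm^{q-1}\int\beta(t)\wedge S(w)\wedge\omega(w)^{k-p}
=qm^{q-1}\int_\Delta\beta.
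\end{equation}

Choose a smooth function $\chi\geq0$ equal to 1 on $\{|t|\leq r\}$ and a form
$\beta$ with $-\beta\leq\ddc\chi\leq\beta$, both supported in $\{|t|<2r\}$. We
obtain them by rescaling a fixed pair, so $\int\beta$ does not depend on $r$.
Outside the critical values of $F$, we have
$\sum g_j^*(\omega)^q\leq\big(\sum g_j^*(\omega)\big)^q=(F_*\omega)^q$. Thus
(\ref{eq_sheets}), followed by (\ref{eq_v}) and (\ref{eq_theta}), gives
$$\nu\{|t|<r\}\leq\int\chi\,S(w)\wedge\Omega_1^q
=\int v\,\ddc\chi\wedge\Theta\lesssim m^{q-1}(m+[u]_\alpha)\,r^\alpha.$$
The proposition follows, since $q\leq k$.
\endproof


\section{Applications to complex dynamics} \label{s_dyn}

In both applications we use Proposition \ref{prop_pencil} with $F=f^n$. The
constant $M$ grows exponentially with $n$, which costs only a factor $n$.

\subsection{Equidistribution for holomorphic endomorphisms}

Here is the precise form of Theorem \ref{th_main}.

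\begin{theorem} \label{th_speed}
Let $f$ be in $\Hc_d(\P^k)$, let $N\geq1$ and put $\kappa:=\delta(f^N)^{1/N}$.
There is a constant $c>0$ such that
$$|\langle d^{-pn}(f^n)^*(S)-T^p,\Phi\rangle|\leq
c\,n\,(\kappa/d)^n\|\Phi\|_{\Cc^2}$$
for all $n\geq1$, all $S\in\Cc_p$ and all smooth $(k-p,k-p)$-forms $\Phi$.
\end{theorem}

We need the H\"older exponent of the potentials of $(f^n)_*(\omega)$. It comes
from a known inequality of \L ojasiewicz type, see \cite[Section 4]{DS08},
whose proof we include. Write $\delta:=\delta(f)$. Fibers are always listed
with multiplicity.

\begin{lemma} \label{lemma_fibers}
There is $C_0\geq1$ such that any two fibers $f^{-1}(w)=\{z_i\}$ and
$f^{-1}(w')=\{z_i'\}$ can be ordered so that
$\dist(z_i,z_i')\leq C_0\,\dist(w,w')^{1/\delta}$ for all $i$.
\end{lemma}
\proof
By compactness, we may assume that $w$ and $w'$ are close to a given point $a$.
If $B$ is a small ball centered at $a$, each component $V$ of $f^{-1}(B)$ is
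relatively compact in a chart and is a ramified covering of $B$ of degree
$s\leq\delta$. We pair the points in each $V$ separately. For a linear form
$\ell$ of norm 1 in the chart, the coefficients of the polynomial
$$\prod_{z\in V\cap f^{-1}(w)}(X-\ell(z))$$
are holomorphic in $w\in B$ and bounded uniformly in $\ell$. So they are
uniformly Lipschitz near $a$. By Ostrowski's theorem
\cite[Appendix A]{Ostrowski}, if two monic polynomials of degree $s$ have
bounded coefficients which differ by at most $\epsilon$, their roots can be
paired at distance $O(\epsilon^{1/s})$. We thus obtain an ordering with
$|\ell(z_i-z_i')|\lesssim\dist(w,w')^{1/s}$, uniformly in $\ell$.

It remains to choose $\ell$, given $w$ and $w'$, so that
$|\ell(z_i-z_j')|\geq\eta\|z_i-z_j'\|$ for all $s^2$ pairs $(i,j)$. This is
possible for a small $\eta>0$ depending only on $k$ and $s$, because each pair
then excludes a proportion less than $s^{-2}$ of the unit sphere of linear
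forms.
\endproof

\begin{lemma} \label{lemma_holder}
We can write $(f^n)_*(\omega)=d^{(k-1)n}\omega+\ddc u_n$ with
$[u_n]_{\delta^{-n}}\leq C^n$, where $C$ does not depend on $n\geq1$.
\end{lemma}
\proof
The direct image of a continuous function $\varphi$ is
$f_*\varphi(w)=\sum_{f(z)=w}\varphi(z)$. By Lemma \ref{lemma_fibers},
$$[f_*\varphi]_{\alpha/\delta}\leq d^kC_0[\varphi]_\alpha
\quad\mbox{for }0<\alpha\leq1.$$
On the preimage of a small ball, $\omega$ has a smooth potential $\varphi$.
Then $f_*\varphi$ is a local potential of $f_*(\omega)$, and it is locally
$\delta^{-1}$-H\"older continuous by the same lemma. Since $f_*(\omega)$ has
mass $d^{k-1}$, this gives $u_1$. Define $u_{n+1}:=d^{(k-1)n}u_1+f_*u_n$. The
numbers $a_n:=[u_n]_{\delta^{-n}}$ satisfy
$a_{n+1}\leq d^{(k-1)n}a_1+d^kC_0a_n$, so they grow at most exponentially.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_speed}.}
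Put $L:=d^{-p}f^*$. Writing $L^n(S)=L^{Nj}(L^l(S))$ with $0\leq l<N$ reduces
the problem to $N=1$. Let $\Phi$ be normalized and let $S$ be smooth. By Lemma
\ref{lemma_holder} and Proposition \ref{prop_ends}, the map $F=f^n$ satisfies
(\ref{eq_ends}) with $\alpha=\delta^{-n}$, $r_0=1/4$ and $\log M\lesssim n$. As
$D=d^n$, Proposition \ref{prop_pencil} gives
$$|\langle L^n(S)-L^n(A^*S),\Phi\rangle|\lesssim
d^{-pn}\,d^{(p-1)n}\,\delta^n\,n=n(\delta/d)^n,$$
with a constant which depends only on $f$. Integrating in $A$ and using
(\ref{eq_average}), we get
$$|\langle L^n(S)-L^n(\omega^p),\Phi\rangle|\lesssim n(\delta/d)^n.$$
Smooth forms are dense in $\Cc_p$ and $L$ is continuous, so this holds for all
$S\in\Cc_p$. It holds in particular for $T^p$, which is fixed by $L$. The
triangle inequality concludes the proof.
\hfill$\square$

\bigskip
\noindent
{\bf Proof of Theorem \ref{th_main}.}
Fix $N$ with $d^N>k!\,d^{2k}$ and define
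$$\Hc_d^*(\P^k):=\big\{f\in\Hc_d(\P^k),\ \delta(f^N)<d^N\big\}.$$
For these maps, Theorem \ref{th_speed} applies with $\kappa<d$. Since
$\Hc_d(\P^k)$ is irreducible, it is enough to show that this set is Zariski
open and non-empty.

The multiplicity of $f^N$ at $z$ is $\dim\mathcal O_z/J$, where $J$ is the
ideal of the fiber through $z$. Let $\mathfrak m$ be the maximal ideal of
$\mathcal O_z$. By Nakayama's lemma, the sequence
$\dim\mathcal O_z/(J+\mathfrak m^l)$, $l\geq0$, increases strictly until it
reaches the multiplicity. So the multiplicity is $\geq l$ if and only if
$\dim\mathcal O_z/(J+\mathfrak m^l)\geq l$. This is the vanishing of certain
minors in the Taylor coefficients of $f^N$ at $z$, so it defines a Zariski
closed set of pairs $(f,z)$. As $\P^k$ is projective, the image of this set in
$\Hc_d(\P^k)$ is Zariski closed. Taking $l=d^N$ shows that $\Hc_d^*(\P^k)$ is
Zariski open.

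For an example, start with the well-known rational map
$h(x):=1+(\zeta-1)x^{-d}$, where $\zeta:=e^{2i\pi/d}$. Its critical points are
$0$ and $\infty$, and $0\mapsto\infty\mapsto1\mapsto\zeta\mapsto\zeta$. An
orbit meets each critical point at most once, so $\delta(h^N)\leq d^2$. Let
$\pi:(\P^1)^k\rightarrow\P^k$ be the quotient by the permutations of the
factors, a map of degree $k!$. The relation
$f\circ\pi=\pi\circ(h,\ldots,h)$ defines an endomorphism $f$ of $\P^k$ of
topological degree $d^k$, hence of algebraic degree $d$. Multiplicities
multiply under composition, so $f^N\circ\pi=\pi\circ(h^N,\ldots,h^N)$ gives
$\delta(f^N)\leq k!\,d^{2k}<d^N$.
\hfill$\square$

\begin{remark}\rm
On the dense Zariski open set $\{\delta(f^N)\leq k!\,d^{2k}\}$, the number
$\kappa$ is as close to 1 as we like when $N$ is large. For test forms of class
$\Cc^\gamma$ with $0<\gamma\leq2$, interpolation gives the rate
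$(n(\kappa/d)^n)^{\gamma/2}$. This recovers the speeds stated at the end of
\cite[Paragraph 5.4]{DS09}; see \cite{DO,DS10a} for preimages of points. The
inequality $\delta(f^N)<d^N$ has to be strict in general: a polynomial map of
$\P^1$ satisfies $\delta(f^N)=d^N$, and $d^{-1}f^*$ fixes the Dirac mass at
infinity.
\end{remark}

\subsection{Rigidity for regular automorphisms} \label{s_aut}

Let $f$ be a polynomial automorphism of $\C^k$ of algebraic degree $d\geq2$.
The indeterminacy sets $I_+$ of $f$ and $I_-$ of $f^{-1}$ lie in the hyperplane
at infinity $L_\infty$. Assume that $f$ is {\it regular}, i.e.
$I_+\cap I_-=\varnothing$, and define $p$ by $\dim I_+=k-p-1$. We use the
following basic facts from \cite{Sibony}.
\begin{enumerate}
\item[$\bullet$] $\overline\K_+=\K_+\cup I_+$, and $f^{-1}$ maps
$L_\infty\setminus I_-$ into $I_+$.
\item[$\bullet$] $I_-$ has arbitrarily small neighbourhoods $V$ with
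$f(\overline V)\subset V$.
\item[$\bullet$] $d^{-pn}(f^n)^*(\omega^p)$ converges to a current
$T_+^p\in\Cc_p$ supported by $\overline\K_+$, the Green current.
\end{enumerate}

\begin{proposition} \label{prop_aut}
There is a constant $c>0$ such that
$$d^{-pn}|\langle(f^n)^*(S-\omega^p),\Phi\rangle|\leq c\,n\,d^{-n}$$
for all $n\geq1$, all $S\in\Cc_p$ supported by $\overline\K_+$ and all
normalized forms $\Phi$ with compact support in $\C^k$.
\end{proposition}
\proof
Put $F:=f^n$, so that $D\leq d^n$. Take $V$ as above with
$\overline V\cap\overline\K_+=\varnothing$ and put
$W:=\P^k\setminus\overline V$. Then $f^{-1}$ is holomorphic near $\overline W$
and maps $W$ into itself. Hence $(F^{-1})^*(\omega)\leq C^n\omega$ on $W$ for
some $C\geq1$. Fix open sets with
$\overline\K_+\subset W''\Subset W'\Subset W$. Fix $r_0\leq1/2$ such that
$\tau_t^{-1}(W')\subset W$ for $|t|\leq r_0$ and for every unitary $A$. Finally,
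fix a smooth probability density $\rho$ such that $A^{-1}(W'')\subset W'$ for
$A\in\supp(\rho)$.

For $|t|\leq1/2$, we have
$\sigma^*(\omega)\lesssim\omega(w)+i\,dt\wedge d\overline t$. So if
$S\in\Cc_p$ is smooth and supported in $W'$, formula (\ref{eq_sheets}) gives,
for every $A$ and every $r\leq r_0$,
$$\nu_{S,A}\{|t|<r\}\leq C^{qn}\int_{|t|<r}S(w)\wedge\sigma^*(\omega)^q
\lesssim C^{qn}r^2.$$
If $S$ is supported in $W''$ and $A\in\supp(\rho)$, this applies to both $S$
and $A^*(S)$. By (\ref{eq_sym}), condition (\ref{eq_ends}) then holds with
$\alpha=1$ and $\log M\lesssim n$. We apply Proposition \ref{prop_pencil} and
integrate against $\rho$ to get
$$|\langle F^*(S-S^\rho),\Phi\rangle|\lesssim n\,d^{(p-1)n}.$$
Since $F_*(\Phi)$ is a smooth test form, this inequality extends by
regularization to all $S\in\Cc_p$ supported by $\overline\K_+$.

The forms $S^\rho-\omega^p$ are exact and bounded in $\Cc^2$, uniformly in $S$.
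By Hodge theory, $S^\rho-\omega^p=\ddc U$ with $U$ smooth, real and
$-c'\omega^{p-1}\leq U\leq c'\omega^{p-1}$, where $c'$ does not depend on $S$.
Stokes' formula and B\'ezout's theorem give
$$|\langle F^*(S^\rho-\omega^p),\Phi\rangle|
=\Big|\int F^*(U)\wedge\ddc\Phi\Big|
\leq c'\int_{\C^k}F^*(\omega^{p-1})\wedge\omega^q\leq c'd^{(p-1)n}.$$
The proposition follows by adding the two estimates.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_aut}.}
Since $\dim I_+<k-p$, positive closed $(p,p)$-currents have no mass on $I_+$,
and those defined on $\P^k\setminus I_+$ extend to positive closed currents on
$\P^k$, see \cite{Harvey}. Let $S\in\Cc_p$ be supported by $\overline\K_+$.
Then $S$, like $T_+^p$, has all its mass in $\C^k$. The current $(f^n)_*(S)$ on
$\C^k$ is non-zero and supported by $\K_+$, which is closed in
$\P^k\setminus I_+$. So it extends to a positive multiple of a current
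$S_n\in\Cc_p$ supported by $\overline\K_+$.

On $\C^k$, the currents $d^{-pn}(f^n)^*(S_n)$ are multiples of $S$, and by
Proposition \ref{prop_aut} they converge to $T_+^p$. So $T_+^p$ is a multiple
of $S$. Both currents have mass 1, hence they are equal.
\hfill$\square$


\end{document}
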